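# A two-point proof of the sharp Trudinger–Moser inequality with the Leray potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the sharp Trudinger–Moser inequalities of Chen, Du and Zhou for the Leray potential. The critical estimate is one application of the Cauchy–Schwarz inequality. It covers all coupling constants μ > −1/4 at once, gives explicit bounds, and does not use Moser's inequality, which is the case μ = 0. We also remove a monotonicity hypothesis on the potential. Finally, we treat the remainder and exponential inequalities of the same paper at μ = −1/4, some of which need correction.

## 1. Introduction

Let $B$ be the unit disc in $\mathbb R^2$, let $r=|x|$, and put
$$L(r)=\frac1{r^2\ln^2 r},\qquad Q_{\mu,V}(u)=\int_B\big(|\nabla u|^2+\mu V(r)u^2\big)\,dx ,$$
where $V:(0,1)\to[0,\infty)$ is continuous. We assume throughout that $\mu V\ge\mu L$. Thus $V\ge L$ if $\mu>0$, and $V\le L$ if $\mu<0$. Let $\mathcal H$ be the completion of $C_c^\infty(B\setminus\{0\})$ in the norm $Q_{\mu,V}^{1/2}$.

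**Theorem 1.** *Let $\mu>-\frac14$, $\nu=\sqrt{1+4\mu}$ and $\nu_*=\min(\nu,1)$.*

**(a)** *Every radial $u\in\mathcal H$ with $Q_{\mu,V}(u)\le1$ satisfies*
$$\int_B e^{4\pi\nu u^2}dx\le\frac{20\pi}{\min(\nu,2)} .$$

**(b)** *Every $u\in\mathcal H$ with $Q_{\mu,V}(u)\le1$ satisfies*
$$\int_B e^{4\pi\nu_* u^2}dx\le\frac{20\pi}{\nu_*} .$$

**(c)** *Suppose $V/L\to1$ as $r\to0$. Then both exponents are sharp. For $\alpha>4\pi\nu$ there are radial $u_n\in\mathcal H$, with supports shrinking to the origin, such that $Q_{\mu,V}(u_n)\le1$ and $\int_Be^{\alpha u_n^2}dx\to\infty$. For $\alpha>4\pi$ there is such a sequence of nonradial functions, with supports shrinking to any given point $x_0\in B\setminus\{0\}$.*

This contains the main result of Chen, Du and Zhou [CDZ], namely their Theorems 1.6, 1.7 and 4.1 and their Corollary 1.8.

### Previous work

For $\mu=0$ the theorem is due to Moser [Mo]. The standard short proofs of his one-dimensional lemma, by Adams [Ad] and Marshall [Ma], estimate the level sets of the exponent and then integrate over the levels. Recent proofs use exact-growth techniques (Hashizume [H]) or transport and duality (Li and Sun [LS]).

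For $\mu>0$, the proof of (a) in [CDZ] follows Moser in comparing the function with an extremal profile. It then argues by contradiction through several pages of asymptotic cases.

For $\mu<0$, the argument in [CDZ] is short, but it computes with $\ln(e/r)$ in place of $\ln(1/r)$. As written, it therefore covers only $V\le r^{-2}\ln^{-2}(e/r)$. An equivalent form of the full radial inequality for $\mu<0$ was proved by Adimurthi, Ghosh and Mallick [AGM], again by adapting Moser's method.

For nonradial functions and $\mu<0$, [CDZ] assumes that $V$ is decreasing, which excludes $L$ itself. In our notation, the nonradial result of [AGM] has exponent $4\pi\nu^2$ in place of $4\pi\nu$, and the sharp version is left open there.

### What is new

1. **The proof.** The pointwise bound (2) below replaces the whole critical analysis. It needs no level sets, no smallness parameter and no case distinction on the sign of $\mu$.
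2. **The statement.** Part (b) needs no monotonicity of $V$. This gives the sharp nonradial inequality of [AGM] in dimension two (Corollary 3). The constants are explicit, and for $V=L$ they are optimal up to a factor of 10.

Several ingredients are known. The factorization (3) is the classical ground state representation. Maximizing $f(t)^2/t$ is Moser's idea, and comparisons between two points also underlie [Ad, Ma, LS]. The use of hyperbolic symmetrization follows Wang and Ye [WY] and Tintarev [T]. The step I have not found elsewhere is (4), which tests against the *sum* of the kernels at an arbitrary point and at the maximum point.

Sections 2 and 3 prove Theorem 1. Section 4 concerns the endpoint $\mu=-\frac14$, that is, Theorems 1.1 and 1.9 of [CDZ]. Parts of those two theorems are false as stated. We give counterexamples, prove the valid parts, and correct the others.

## 2. The one-dimensional estimate

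Write
$$E(f)=\int_0^\infty\Big(f'^2+\mu\frac{f^2}{t^2}\Big)dt .$$

**Lemma 2.** *Let $\mu>-\frac14$. Let $f$ be bounded and locally absolutely continuous on $(0,\infty)$, and let it vanish near $0$. If $E(f)\le1$, then*
$$\int_0^\infty e^{\nu f(t)^2-t}\,dt\le\frac{20}{\kappa},\qquad \kappa=\min(\nu,2).\tag{1}$$

*Proof.* The function $a(t)=\sqrt{\nu/t}\,|f(t)|$ is continuous and tends to $0$ at both ends of $(0,\infty)$. Let $T$ be a point where it is largest. We claim that for all $t>0$,
$$\nu f(t)^2\le\frac t2\big(1+\rho^{\nu/2}\big),\qquad\text{where }\rho=\min\Big(\frac tT,\frac Tt\Big).\tag{2}$$

Put $\tau=(1-\nu)/2$, so that $\tau^2-\tau=\mu$, and let $g=f'-\tau f/t=t^\tau(t^{-\tau}f)'$. Integration by parts gives $\int 2ff'/t=\int f^2/t^2$. Hence, in $L^2(0,\infty)$,
$$\|g\|^2=E(f)\le1,\qquad f(t)=t^\tau\int_0^ts^{-\tau}g(s)\,ds.\tag{3}$$
It follows that $a(t)\le\langle|g|,k_t\rangle$, where
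$$k_t(s)=\sqrt\nu\;t^{-\nu/2}s^{(\nu-1)/2}\,\mathbf 1_{(0,t)}(s).$$
Direct integration gives $\|k_t\|=1$ and $\langle k_t,k_T\rangle=\rho^{\nu/2}$. By the choice of $T$ and Cauchy–Schwarz,
$$2a(t)\le a(t)+a(T)\le\langle|g|,\,k_t+k_T\rangle\le\|k_t+k_T\|=\sqrt{2+2\rho^{\nu/2}}.\tag{4}$$
Squaring gives (2).

By concavity, $\rho^{\nu/2}\le\rho^{\kappa/2}\le1-\frac\kappa2(1-\rho)$. So (2) yields
$$t-\nu f(t)^2\ge\tfrac\kappa4\,t(1-\rho).$$
For $t\ge T$ we have $t(1-\rho)=t-T$. For $t\le T$ we have $t(1-\rho)=t(T-t)/T\ge\frac12\min(t,T-t)$. The integral in (1) is therefore at most
$$\int_0^\infty e^{-\kappa s/4}\,ds+2\int_0^\infty e^{-\kappa s/8}\,ds=\frac{20}\kappa.\qquad\blacksquare$$

## 3. Proof of Theorem 1

For radial $u$ put $t=2\ln(1/r)$ and $f(t)=\sqrt{4\pi}\,u(r)$. Then
$$\int_B|\nabla u|^2dx=\int_0^\infty f'^2dt,\qquad \int_BLu^2dx=\int_0^\infty\frac{f^2}{t^2}dt,\qquad \int_Be^{4\pi\gamma u^2}dx=\pi\int_0^\infty e^{\gamma f^2-t}dt.\tag{5}$$

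**Reduction to test functions.** The identity $\|g\|^2=E(f)$ also holds for $\mu=-\frac14$. Applied on each ray, it gives Leray's inequality $\frac14\int Lu^2\le\int|\nabla u|^2$. Hence $Q_{\mu,V}(u)\ge\nu_*^2\int|\nabla u|^2$, and $\mathcal H\subset H_0^1(B)$.

Every element of the unit ball of $\mathcal H$ is thus an a.e. limit of functions in $C_c^\infty(B\setminus\{0\})$ lying in that ball. For a radial element they can be taken radial, by averaging over rotations. By Fatou's lemma it suffices to prove (a) and (b) for such functions.

**Proof of (a).** We have $E(f)=Q_{\mu,L}(u)\le Q_{\mu,V}(u)\le1$. Apply Lemma 2 and (5). ∎

**Proof of (b).** Since $Q_{\mu,V}\ge Q_{\min(\mu,0),L}$, we may assume that $\mu\le0$ and $V=L$. Then $\nu_*=\nu$.

Let $u^\#$ be the radial nonincreasing function equimeasurable with $|u|$ for the hyperbolic measure $dm=(1-r^2)^{-2}dx$. For $u\in C_c^1(B)$ it is bounded and has compact support in $B$. We use the two standard rearrangement inequalities ([B]; see also [WY, §2] and [T, §2]).

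* *Pólya–Szegő:* $u^\#\in H_0^1(B)$ and $\int_B|\nabla u^\#|^2dx\le\int_B|\nabla u|^2dx$.
* *Hardy–Littlewood:* $\int_B\Phi(|u|)H\,dm\le\int_B\Phi(u^\#)H\,dm$ whenever $H\ge0$ is radial and nonincreasing, and $\Phi$ is continuous and increasing with $\Phi(0)=0$.

With $\ell=\ln(1/r)$, the function
$$h(r)=(1-r^2)^2L(r)=\Big(\frac{2\sinh\ell}{\ell}\Big)^2\tag{6}$$
is strictly decreasing in $r$. Taking $H=h$ gives $\int Lu^2dx\le\int L(u^\#)^2dx$, so $Q_{\mu,L}(u^\#)\le1$. Now take $H=(1-r^2)^2$ and $\Phi(s)=e^{4\pi\nu s^2}-1$, and then apply Lemma 2 to $u^\#$:
$$\int_Be^{4\pi\nu u^2}dx\le\int_Be^{4\pi\nu(u^\#)^2}dx\le\frac{20\pi}\nu.\qquad\blacksquare$$

**Proof of (c).** We dilate one fixed function. The argument also works for $\nu=0$.

Let $\gamma=\alpha/(4\pi)>\nu$. If $f(t)=\sqrt t\,\phi(\ln t)$ with $\phi\in C_c^\infty(\mathbb R)$, then
$$E(f)=\int_{\mathbb R}\Big(\phi'^2+\frac{\nu^2}4\phi^2\Big)dy.$$
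For $\phi_0(y)=\gamma^{-1/2}e^{-\gamma|y|/2}$, the right side equals $\frac12(1+\nu^2/\gamma^2)<1$, and $\gamma\phi_0(0)^2=1$. Multiply $\phi_0$ by a number slightly larger than 1 and approximate it in $H^1(\mathbb R)$. This gives $f\in C_c^\infty(0,\infty)$ with $E(f)<1$ and $\gamma f(1)^2>1$. In particular, $\gamma f(s)^2\ge s$ on an interval $J$ around 1.

Let $u_n$ be the radial function corresponding to $\sqrt n\,f(t/n)$. Its support shrinks to the origin. By (5), the integrals $\int|\nabla u_n|^2$ and $\int Lu_n^2$ do not depend on $n$. Since $V/L\to1$, we get $Q_{\mu,V}(u_n)\to E(f)<1$. On the other hand,
$$\int_Be^{\alpha u_n^2}dx=\pi n\int_0^\infty e^{n(\gamma f(s)^2-s)}ds\ge\pi n|J|\to\infty .$$

For $\alpha>4\pi$, take the sequence just constructed for $\mu=0$ and translate it to $x_0$. Since $V$ is bounded near $x_0$ and the supports shrink, Poincaré's inequality gives $\int Vu_n^2\to0$. So $Q_{\mu,V}(u_n)<1$ for large $n$. ∎

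This completes the proof of Theorem 1.

**Remark (size of the constants).** Let $V=L$. The function $f=\sqrt{t/\nu}\,\rho^{\nu/2}$ corresponds to a translate of $\phi_0$ with $\gamma=\nu$, so it gives a unit vector of $\mathcal H$. At $t=T+s$ we have $\nu f^2-t\to-\nu|s|$ as $T\to\infty$. By Fatou's lemma, the supremum of the integral in (a) is at least $2\pi/\nu$. It is trivially at least $\pi$, hence at least $2\pi/\min(\nu,2)$. Thus the bound in (a) is optimal up to a factor of 10. The same follows for (b), using translated test functions as in (c) when $\mu>0$.

The next inequality is proved in [AGM] for radial $v$, and for general $v$ with the smaller exponent $4\pi(1-\beta)^2$.

**Corollary 3.** *Let $0<\beta<1$, and let $\lambda=\ln(1/r)$ or $\lambda=\ln(e/r)$. If $v\in C_c^1(B)$ and $\int_B|\nabla v|^2\lambda^\beta dx\le1$, then*
$$\int_B\exp\big(4\pi(1-\beta)\lambda^\beta v^2\big)\,dx\le\frac{20\pi}{1-\beta}.$$
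*The exponent $4\pi(1-\beta)$ is sharp.*

*Proof.* Put $\tau=\beta/2$, $\mu=\tau^2-\tau$, $V=(r\lambda)^{-2}\le L$ and $u=\lambda^\tau v$. Then $\nu=1-\beta$. The norm $Q_{\mu,V}^{1/2}$ is equivalent to the Dirichlet norm and points have zero capacity, so $\mathcal H=H_0^1(B)$. This space contains $u$ because $\beta<1$.

Since $\operatorname{div}(\nabla\lambda/\lambda)=-V$ away from the origin, integration by parts gives
$$\int_B|\nabla v|^2\lambda^\beta dx=\int_B\Big|\nabla u-\tau u\frac{\nabla\lambda}\lambda\Big|^2dx=Q_{\mu,V}(u).$$
The boundary term on $r=\varepsilon$ is $O(\lambda(\varepsilon)^{\beta-1})$ and tends to 0. Now apply Theorem 1(b) and (c). ∎

## 4. The endpoint μ = −1/4

Put $\ell=\ln(1/r)$ and $y=\ln\ell$, and write $u=\sqrt\ell\,\phi(y,\theta)$, where $\theta$ is the polar angle. Define
$$W_q=r^{-2}\big[\ell(1+|\ln\ell|)\big]^{-1-q/2},\qquad w=\tfrac14(1-V/L)\ge0 .$$
Let $u\in H^1(B)$ be bounded with compact support in $B$. Then $\phi\to0$ as $y\to\pm\infty$, and changing variables gives
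$$Q_{-1/4,V}(u)=\int_0^{2\pi}\!\!\int_{\mathbb R}\big(\phi_y^2+e^{2y}\phi_\theta^2+w\phi^2\big)\,dy\,d\theta,\tag{7}$$
$$\int_B|u|^qW_q\,dx=\int_0^{2\pi}\!\!\int_{\mathbb R}\frac{|\phi|^q}{(1+|y|)^{1+q/2}}\,dy\,d\theta.\tag{8}$$

Take $\phi_n(y)=\eta(y/n)$, where $\eta\in C_c^\infty(\mathbb R)$ equals 1 near 0. The corresponding radial functions $z_n\in C_c^\infty(B\setminus\{0\})$ satisfy
$$Q_{-1/4,L}(z_n)=\frac{2\pi}n\int\eta'^2\to0,\qquad z_n\to\sqrt\ell\ \text{ locally uniformly in }B\setminus\{0\}.\tag{9}$$
This is the known fact that $\sqrt\ell$ is a ground state of Leray's form; see [T, §2].

### Remainder terms

Theorem 1.1 of [CDZ] asserts the inequality
$$Q_{-1/4,L}(u)\ge c_q\Big(\int_B|u|^qW_q\,dx\Big)^{2/q},\qquad c_q>0,\tag{10}$$
in three cases:

* (i) $q=2$ and $u\in C_c^1(B)$;
* (ii) $q>2$ and $u\in C_c^1(B)$ is radial;
* (iii) $q>2$ and $u\in C_c^1(B_{1/e})$.

**Proposition 4.** *Assertions (i) and (ii) are false. They become true for functions vanishing on the circle $r=1/e$. Assertion (iii) is true.*

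*Proof.* The sequence (9) contradicts (i) and (ii).

Suppose $u$ vanishes on $r=1/e$, so that $\phi(0,\theta)=0$. Fix $\theta$ and put $D=\int\phi_y^2\,dy$. Cauchy–Schwarz gives $\phi^2\le D|y|$. Combining this with Hardy's inequality $\int\phi^2y^{-2}dy\le4D$, we obtain
$$\int_{\mathbb R}\frac{|\phi|^q}{|y|^{1+q/2}}\,dy\le D^{q/2-1}\int_{\mathbb R}\frac{\phi^2}{y^2}\,dy\le4D^{q/2}.$$
By (7) and (8), this gives (10) if $q=2$ or if $u$ is radial.

For (iii) we symmetrize, as [CDZ] also does. The function $u^\#$ is supported in $B_{1/e}$, and $Q_{-1/4,L}(u^\#)\le Q_{-1/4,L}(u)$ by (6). For $\ell\ge1$, the weight
$$(1-r^2)^2W_q=4\sinh^2\!\ell\;\big[\ell(1+\ln\ell)\big]^{-1-q/2}$$
is positive and continuous, and it increases for large $\ell$. So on $B_{1/e}$ it lies between two positive multiples of a nonincreasing function of $r$. Hardy–Littlewood then gives $\int|u|^qW_q\le C_q\int(u^\#)^qW_q$. Apply the radial estimate just proved to $u^\#$. ∎

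The sequence (9) also rules out the embeddings claimed in Theorem 1.2 of [CDZ].

### Exponential integrability

For continuous $0\le V\le L$ and $\alpha,p>0$, let
$$S=\sup\Big\{\int_Be^{\alpha|u|^p}dx:\ u\in C_c^\infty(B\setminus\{0\}),\ Q_{-1/4,V}(u)\le1\Big\}.$$

**Proposition 5.**

**(a)** *If $V\equiv L$, then $S=\infty$ for all $\alpha$ and $p$, even among radial functions.*

**(b)** *If $V\not\equiv L$ and $p<2$, then $S<\infty$ for all $\alpha$.*

**(c)** *If $V/L\to1$ as $r\to0$ and $p\ge2$, then $S=\infty$ for all $\alpha$, even among radial functions.*

For $V=r^{-2}\ln^{-2}(e/r)$, the failure at $p=2$ and a weighted substitute are due to Psaradakis and Spector [PS].

*Proof.* For (a), normalize the sequence (9). For (c), use the proof of Theorem 1(c) with $\nu=0$, together with $|u|^p\ge u^2-1$.

For (b), choose $r_0$ with $V(r_0)<L(r_0)$. By continuity there is $r_1\in(r_0,1)$ such that $(1-r^2)^2V\le h(r_1)$ on $[r_0,r_1]$. Let $\tilde V=h(r_1)(1-r^2)^{-2}$ on this interval, and $\tilde V=L$ elsewhere. Then $V\le\tilde V\le L$, and $(1-r^2)^2\tilde V$ is nonincreasing. Symmetrizing as in Section 3, we may assume that $u$ is radial and $Q_{-1/4,\tilde V}(u)\le1$.

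Formula (7) holds for $\tilde V$. Since $h$ is strictly decreasing, the corresponding $w$ has a positive lower bound on a fixed bounded interval. Thus $|\phi|\le C$ at some point of that interval. Since $\int\phi'^2\le1$, Cauchy–Schwarz gives $\phi(y)^2\le C(1+|y|)$, that is,
$$u^2\le C\ell\,(1+|\ln\ell|),$$
with $C$ independent of $u$. For $p<2$ this implies $\alpha|u|^p\le C'+\ell$. Hence
$$\int_Be^{\alpha|u|^p}dx\le e^{C'}\int_B\frac{dx}{r}=2\pi e^{C'}.\qquad\blacksquare$$

The bound in (b) passes to the completion by Fatou's lemma. It proves parts (i) and (ii) of Theorem 1.9 in [CDZ], with the range $p<1$ enlarged to $p<2$. The only exception is $V\equiv L$, for which part (i) is false. Part (iii) of that theorem asserts divergence for all $p\ge1$. This is correct for $p\ge2$, and false for $1\le p<2$ unless $V\equiv L$.
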